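\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assumption}[lem]{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gd}{G^{\#\delta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{How much can a portion of spanning tree tell about its domain?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bannier and Laslier proved that wired uniform spanning trees in two planar domains
cannot be told apart with certainty from a common interior region, however fine the
mesh: with high probability, the Radon--Nikodym derivative between the two
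restrictions is bounded above and below. We give a short proof, for the same oriented
planar graphs, from the matrix-tree theorem and the Harnack inequality. It shows that
the bound in fact holds for every configuration.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to give a short proof of the mixing property of the planar wired uniform
spanning tree (UST) found by Bannier and Laslier \cite{BL22}. Let $D_1,D_2$ be bounded
simply connected domains, let $U$ be a non-empty set with
$\overline U\subset D_1\cap D_2$, and let $\Gd$ be a planar graph of mesh $\delta$. One
may keep $\delta\Z^2$ in mind, but any weighted oriented graph satisfying Assumption
\ref{ass} is allowed. An observer is shown the \emph{restriction to $U$} of a wired UST,
meaning the set of its oriented edges that meet $U$, and has to guess whether the tree
was sampled in $D_1$ or in $D_2$. The theorem says that no observation changes the odds
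by more than a fixed factor.

\begin{thm}\label{thm:main}
Let $\nu_i$ be the law of the restriction to $U$ of the wired UST of $D_i^{\#\delta}$.
There is a constant $C$ such that, for all small enough $\delta$, the laws $\nu_1$ and
$\nu_2$ charge the same configurations and
\[
\nu_1\Big(\frac1C\le\frac{d\nu_1}{d\nu_2}\le C\Big)
=\nu_2\Big(\frac1C\le\frac{d\nu_1}{d\nu_2}\le C\Big)=1 .
\]
The constant depends only on the crossing probability $p$ of Assumption \ref{ass} and on
the ratio $\diam(D_1\cup D_2)/\dist(U,\partial D_1\cup\partial D_2)$.
\end{thm}

The main result of \cite{BL22}, Theorem 1.1 there, states that these two probabilities
are at least $1-\epsilon$ for some $C=C(U,D_1,D_2,\epsilon)$. We recover it with
$\epsilon=0$. The extensions to the dimer model given in \cite{BL22} are not treated
here.

\smallskip

Let us say where the argument comes from. The proof in \cite{BL22}, which is the only
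one we know of, couples the two trees branch by branch through Wilson's algorithm
\cite{Wil96}. It relies on Schramm's finiteness theorem and quasi-loop estimate
\cite{Sch00}, on the loop soup, on crossing estimates for conditioned walks, and on a new
way of erasing loops. We use none of these, and compute the density instead.

The tools for this computation are classical. Le Jan \cite{LJ11} and Dub\'edat
\cite[Proposition 2.2]{Dub09} express the mass of the loops joining two sets as
$-\log\det(I-K)$, where $K$ is a product of two hitting kernels. Our factorisation in
Section \ref{sec:formula} is a version of their identity, and Dub\'edat also controls the
traces of the powers of $K$ through a uniform killing probability. Writing the density of
a marginal as a ratio of partition functions is standard too, see \cite{Dub09} or, for a
recent use with spanning forests, \cite{CLY26}. For the initial segment of one
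loop-erased walk on a lattice, comparisons up to constants between domains appear in
\cite{Mas09}.

What we add is the following observation. Prescribing the tree near $U$ amounts to
forcing the random walk to follow the prescribed edges there. Up to normalisation, the
density is then $\det(I-K)$, where $K$ describes a round trip of this forced walk from
the boundary of the smaller domain to the prescribed region and back. The forced part of
the trip may be arbitrarily complicated, but every trip \emph{starts} as an ordinary
random walk. It therefore has a fixed chance of failing, and its law satisfies the Harnack
inequality in the starting point. These two facts suffice to bound the determinant.

\smallskip

The paper is arranged as follows. Section \ref{sec:background} states the assumptions,
proves the standard random walk estimates that we need and recalls the matrix-tree
theorem, which is the only result quoted in the proof. Section \ref{sec:formula} computes
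the density and Section \ref{sec:bounds} bounds it. Section \ref{sec:ext} records two
further consequences. A reader interested only in $\delta\Z^2$ can go directly to Section
\ref{sec:formula} after looking at the statements in Section \ref{sec:background}.

\section{Assumptions and background}\label{sec:background}

\subsection{Graphs and random walk}

For each $\delta>0$, let $\Gd$ be an oriented graph with positive edge weights, loops and
multiple edges being allowed. Let $q(e)$ be the weight of $e$ divided by the total weight
of the edges with the same tail. We write $X$ for the discrete time walk with transition
probabilities $q$, and $\P_x$ for its law started from $x$. Trajectories are viewed as
curves, so the walk \emph{leaves} a set as soon as it uses an edge not contained in that
set. The open disc of centre $z$ and radius $r$ is $B(z,r)$.

\begin{assumption}\label{ass}
The graphs have the following properties.
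\begin{itemize}
\item \textbf{(Embedding)} The graph is properly drawn in $\C$: edges drawn on different
curves meet only at common endpoints. Bounded sets contain finitely many vertices.
\item \textbf{(Irreducibility)} The walk can go from any vertex to any other.
\item \textbf{(Uniform crossing)} There are $p,\delta_0>0$ such that the following holds
whenever $\delta\le s\delta_0$ and $z'-z\in\{\pm s,\pm is\}$. From any vertex of
$B(z,s/8)$, the walk has probability at least $p$ of reaching a vertex of $B(z',s/8)$
without leaving the rectangle of points within $\ell^\infty$ distance $s/4$ of the segment
$[z,z']$.
\end{itemize}
\end{assumption}

This is the setting of \cite[Section 2.1]{BL22}, which goes back to \cite{BLR20}, except
that we need no uniform bound on the density of vertices. Our rectangle is their
$3\times1$ rectangle scaled by $s/2$. As in those papers, it may be crossed in each of the
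four directions.

Let $\gamma$ be a path of $n$ steps in the grid $x+s\Z^2$, starting at a vertex $x$. We
say that the walk \emph{follows} $\gamma$ if it performs in turn the $n$ crossings
attached to the steps of $\gamma$. In doing so it stays within distance $s/2$ of $\gamma$.
By the strong Markov property, this has probability at least $p^n$ when
$\delta\le s\delta_0$.

The next lemma is well known (see \cite{Che16,BLR20} for the Harnack inequality and
\cite{Pan26} for the size of the edges). We include the usual proof.

\begin{lem}\label{lem:harnack}
Let $\delta\le s\delta_0$ and let $x$ be a vertex.
\begin{enumerate}
\item[(i)] Every edge with tail $x$ is contained in $B(x,4s)$.
\item[(ii)] If a bounded function $h\ge0$ is harmonic for the walk at every vertex of
$B(x,4s)$, then $h(y)\le p^{-15}h(x)$ for every vertex $y\in B(x,s/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take coordinates in which $x=0$ and $s=1$. With probability at least $p^{15}$, the walk
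follows the grid path with successive corners
\[
0,\quad 3,\quad 3+i,\quad -1+i,\quad -1-i,\quad 2-i,\quad 2+i .
\]
It then stays in $B(0,4)$. The pieces following $[1,3]$ and $[2-i,2+i]$ meet, since they
cross the same square around $2$ horizontally and vertically. Between these two pieces the
walk turns once around $B(0,1/2)$. Its trajectory thus contains a closed curve $\Gamma$
separating $B(0,1/2)$ from the outside of $B(0,4)$.

An edge with tail $x$ which left $B(0,4)$ would meet $\Gamma$ at one of its interior
points. It would then be drawn on the same curve as an edge used by the walk, and these
lie in $B(0,4)$. This proves (i).

For (ii), let $S=\{v:h(v)\ge h(y)\}$. Stop a walk started from $y$ at its first vertex
outside $S\cap B(0,4)$. By optional stopping, this vertex belongs to $S$ with positive
probability. Hence some path with all its vertices in $S$ joins $y$ to the outside of
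$B(0,4)$. This path meets $\Gamma$, so by planarity the walk from $x$ visits $S$ before
leaving $B(0,4)$ with probability at least $p^{15}$. Optional stopping now gives
$h(x)\ge p^{15}h(y)$.
\end{proof}

Given $R,s>0$, set $N=(4R/s+5)^2$. By comparing areas, a disc of radius $R+s$ contains at
most $N$ points at mutual distances at least $s/2$.

\begin{lem}\label{lem:escape}
Let $\delta\le s\delta_0$ and let $D$ be a simply connected domain contained in a disc
$D_0$ of radius $R$. From any vertex $x\in D_0$ with $\dist(x,\partial D)<s$, the walk has
probability at least $p^N$ of leaving $D_0$ while staying at distance less than $5s$ from
$\C\setminus D$.
\end{lem}

\begin{proof}
As $D$ is bounded and simply connected, the set $(\C\setminus D)\cup B(x,s)$ is connected
and unbounded. So is the union of the closed squares of the grid $x+s\Z^2$ which meet it.
Along the sides of these squares, choose a simple path from $x$, stopped at its first grid
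point at distance at least $R+s$ from the centre of $D_0$. It has at most $N$ steps. A walk
following it leaves $D_0$ and stays within distance $(2+\sqrt2+\frac12)s<5s$ of
$\C\setminus D$.
\end{proof}

\subsection{Uniform spanning tree}

Let $D$ be a bounded open set. In the wired graph $D^{\#\delta}$, the edges which start in
$D$ and are not contained in $D$ are redirected to a root. A \emph{wired spanning tree}
$\cT$ is a choice of one outgoing edge at each vertex of $D$, such that the chosen edges
contained in $D$ form no oriented cycle. The wired UST gives $\cT$ the probability
$Z_D^{-1}\prod_{e\in\cT}q(e)$, where $Z_D>0$ by irreducibility. We use the oriented
matrix-tree theorem in the following form.

\begin{thm}[\cite{Tut48}]\label{thm:tutte}
Let $q'\ge0$ be a function on edges whose sum over the edges leaving each vertex is $1$.
For vertices $x,y$ of $D$, let $P(x,y)$ be the sum of $q'(e)$ over the edges $e$ from $x$
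to $y$ contained in $D$. Then, summing over wired spanning trees,
\[
\sum_{\cT}\prod_{e\in\cT}q'(e)=\det(I-P).
\]
\end{thm}

\section{A formula for the Radon--Nikodym derivative}\label{sec:formula}

We will compare each of the two domains with a large disc. Set
\[
s=\tfrac16\dist(U,\partial D_1\cup\partial D_2),\qquad R=\diam(D_1\cup D_2)+6s,
\]
and let $D_0$ be a disc of radius $R$ centred in $U$. It contains the $6s$-neighbourhood of
$D_1\cup D_2$. From now on $\delta\le s\delta_0/8$, so that all edges have diameter less
than $s$, by Lemma \ref{lem:harnack}(i) applied with $s/8$. By symmetry it is enough to
compare $D_1$ with $D_0$.

Let $A$ be the set of vertices at distance at least $5s$ from $\C\setminus D_1$. A
\emph{pattern} $f$ is a choice of one outgoing edge at each vertex of $A$. For
$j\in\{0,1\}$, let $\mu_j(f)$ be the probability that the wired UST of $D_j^{\#\delta}$
contains $f$. Both $\mu_0$ and $\mu_1$ are probability measures on patterns. Every edge
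meeting $U$ has its tail in $A$, so the pattern of a tree determines its restriction to
$U$.

The \emph{$f$-walk}, with law $\P^f_x$, follows $f$ at the vertices of $A$, moves as the
random walk elsewhere, and is killed when it leaves $D_0$. Call a step \emph{outer} if its
edge is contained in $D_0$ but not in $D_1$, and set
\begin{align*}
T&=\inf\{n\ge0: X_n\in A\},\\
\sigma&=\inf\{n\ge1:\text{the $n$th step is outer}\},\\
\tau&=\inf\{n>T:\text{the $n$th step is outer}\}.
\end{align*}
All matrices below are indexed by the vertices of $D_0$, and an event such as
$\{X_\tau=y\}$ includes the condition $\tau<\infty$. The round trip kernel is
\[
K^f(x,y)=\P^f_x(X_\tau=y).
\]

\begin{prop}\label{prop:formula}
There is a number $\lambda$, not depending on $f$, such that for every pattern $f$,
\[
\mu_0(f)=\lambda\,\det(I-K^f)\,\mu_1(f).
\]
\end{prop}

\begin{proof}
Let $P^f_j(x,y)$ be the probability that the $f$-walk steps from $x$ to $y$ along an edge
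contained in $D_j$. Apply Theorem \ref{thm:tutte} with the transition probabilities of the
$f$-walk. Only the trees containing $f$ have non-zero weight, so
\begin{equation}\label{eq:tree}
\mu_j(f)=\frac{\prod_{e\in f}q(e)}{Z_{D_j}}\,\det(I-P^f_j),\qquad j=0,1.
\end{equation}
(The rows of $P_1^f$ indexed by vertices outside $D_1$ vanish, and do not affect the
determinant.) Now let
\[
H^f(x,y)=\P^f_x(X_\sigma=y),\qquad H(x,y)=\P^f_x(X_\sigma=y,\ \sigma\le T).
\]
The matrix $H$ does not depend on $f$, because it involves no step taken from $A$.

Splitting according to whether the first step is outer gives
$H^f=(P_0^f-P_1^f)+P_1^fH^f$, that is
\[
I-P_0^f=(I-P_1^f)(I-H^f).
\]
Next, if $\sigma>T$ then $\tau=\sigma$, while if $\sigma\le T$ we can restart the walk at
time $\sigma$. This gives $K^f=(H^f-H)+HK^f$, that is
\[
I-H^f=(I-H)(I-K^f).
\]
Taking determinants and using \eqref{eq:tree} proves the claim with
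$\lambda=\det(I-H)\,Z_{D_1}/Z_{D_0}$.
\end{proof}

No matrix was inverted, so the formula also covers the patterns of probability zero.

\section{Upper and lower bounds on $\frac{d\nu_1}{d\nu_2}$}\label{sec:bounds}

\subsection{The determinant}

Recall that $N=(4R/s+5)^2$, and set $L=N^2p^{-15}\log(1/p)$.

\begin{prop}\label{prop:det}
For every pattern $f$ we have $e^{-L}\le\det(I-K^f)\le1$.
\end{prop}

\begin{proof}
Write $K=K^f$ and let $W$ be the set of vertices at distance less than $s$ from
$\partial D_1$. The walk stays in $D_1$ from time $T$ to time $\tau-1$, so the step taken at
time $\tau$ meets $\partial D_1$ and $X_\tau\in W$. Hence the columns of $K$ outside $W$
vanish.

\emph{Row sums.} Up to time $T$ the $f$-walk is the ordinary walk killed on leaving $D_0$.
For $x\in W$, Lemma \ref{lem:escape} therefore gives
$\sum_yK(x,y)\le\P^f_x(T<\infty)\le1-p^N$. By induction,
\begin{equation}\label{eq:rows}
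\sum_yK^n(x,y)\le(1-p^N)^n\qquad(x\in W,\ n\ge1).
\end{equation}
In particular the spectral radius of $K$ is less than $1$.

\emph{Traces.} Let $x\in W$. The vertices of $B(x,4s)$ are not in $A$, and their outgoing
edges are contained in $D_0$. By the Markov property at time $1$, each column $K(\cdot,y)$,
extended by $0$ outside $D_0$, is harmonic for the ordinary walk at these vertices. The
columns of $K^n$ are linear combinations of those of $K$, so they are harmonic there too.
Lemma \ref{lem:harnack}(ii) gives
\[
K^n(y,y)\le p^{-15}K^n(x,y)\qquad\text{for all vertices }y\in B(x,s/2).
\]
Take a maximal subset $W'$ of $W$ whose points are at mutual distances at least $s/2$. It
has at most $N$ points, and the discs $B(x,s/2)$ with $x\in W'$ cover $W$. By
\eqref{eq:rows},
\[
0\le\tr K^n=\sum_{y\in W}K^n(y,y)\le p^{-15}\sum_{x\in W'}\sum_yK^n(x,y)
\le Np^{-15}(1-p^N)^n .
\]
Finally $\det(I-K)=\exp\big(-\sum_{n\ge1}\frac1n\tr K^n\big)$, and the series lies between
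$0$ and $Np^{-15}\log(1/p^N)=L$.
\end{proof}

\subsection{Radon--Nikodym bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sum the identity of Proposition \ref{prop:formula} over $f$. Since $\mu_0$ and $\mu_1$ are
probability measures, Proposition \ref{prop:det} gives $1\le\lambda\le e^L$. Therefore
\[
e^{-L}\mu_1(f)\le\mu_0(f)\le e^L\mu_1(f)\qquad\text{for every pattern }f.
\]
Let $\nu_0$ be the law of the restriction to $U$ of the wired UST of $D_0^{\#\delta}$. The
restriction is a function of the pattern, so $e^{-L}\nu_1\le\nu_0\le e^L\nu_1$. The same
argument with $D_2$ in place of $D_1$ gives $e^{-L}\nu_2\le\nu_0\le e^L\nu_2$. Hence
\begin{equation}\label{eq:final}
e^{-2L}\nu_2\le\nu_1\le e^{2L}\nu_2 .
\end{equation}
This is the theorem with $C=e^{2L}$, which depends only on $p$ and $R/s$.
\end{proof}

\section{Extensions and generalisations}\label{sec:ext}

\subsection{Higher dimensions}

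Planarity was used only in Section \ref{sec:background}, which gives the following.

\begin{prop}
Let $k\ge3$. Theorem \ref{thm:main} holds on $\delta\Z^k$ for bounded open sets
$D_1,D_2\subset\mathbb R^k$ with connected complements, with a constant depending on $k$
instead of $p$.
\end{prop}

\begin{proof}
Edges have length $\delta$. Lemma \ref{lem:harnack}(ii), with a constant depending on $k$,
is the Harnack inequality for simple random walk \cite[Section 6.3]{LL10}. The proof of
Lemma \ref{lem:escape} applies with a cubic grid of side $s/\sqrt k$, the crossing estimate
being a consequence of Donsker's theorem. After replacing $N$ by a $k$-dimensional packing
bound, Sections \ref{sec:formula} and \ref{sec:bounds} apply as written.
\end{proof}

\subsection{Continuum limit}

Suppose that the restrictions to $U$ are encoded as elements of a metric space, and that
along some sequence $\delta\to0$ the laws $\nu_1,\nu_2$ converge weakly to
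$\nu_1^c,\nu_2^c$. Inequality \eqref{eq:final} passes to the limit when tested against
non-negative bounded continuous functions, and hence holds for the limit measures. So
$\nu_1^c$ and $\nu_2^c$ are equivalent, with a density between $1/C$ and $C$.

\end{document}
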